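\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\bE}{\mathbf E}
\newcommand{\cA}{\mathcal A}
\newcommand{\cN}{\mathcal N}
\newcommand{\eps}{\varepsilon}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\dist}{dist}

\title[Maximum of Ginzburg--Landau fields]{A short proof of the law of large numbers for the maximum of Ginzburg--Landau fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{60K35, 60G70, 35B27}

\begin{document}

\begin{abstract}
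Belius and Wu found the leading order of the maximum of the planar gradient field with an even, uniformly convex $C^2$ potential. We give a short proof of their theorem. The main step computes the mean height under an exponential tilt, by an energy estimate and a weak compactness argument. This yields Gaussian asymptotics for exponential moments, with no induction on scales. The proof uses neither Miller's harmonic coupling nor the Naddaf--Spencer central limit theorem. It also recovers the pointwise Gaussian tail and the dimension of the high points.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Model}

Fix a potential $V\in C^2(\R)$ with
\begin{equation}\label{eq:V}
V(s)=V(-s),\qquad 0<c_-\le V''(s)\le c_+<\infty ,
\end{equation}
normalized by $V(0)=0$. Write $D_N=[-N,N]^2\cap\Z^2$ and $\partial D_N=D_N\setminus D_{N-1}$. The Ginzburg--Landau field on $D_N$ is the random function $\phi:\Z^2\to\R$ that vanishes outside $D_N\setminus\partial D_N$ and has law
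\begin{equation}\label{eq:GL}
d\mu_N=Z_N^{-1}\exp\Big(-\sum_{x\in\Z^2}\sum_{i=1}^2V(\nabla_i\phi(x))\Big)\prod_{x\in D_N\setminus\partial D_N}d\phi(x),
\end{equation}
where $\nabla_i\phi(x)=\phi(x+e_i)-\phi(x)$. The symbols $\PP$, $\E$ and $\Var$ refer to $\mu_N$. Quadratic $V$ gives the discrete Gaussian free field.

\subsection{Results}

The three theorems below are due to Belius and Wu \cite{BW}. The contribution of this paper is their proof. We assume only \eqref{eq:V} throughout.

\begin{theorem}\label{thm:main}
The limit $g=g(V)=\lim_{N\to\infty}\Var\phi(0)/\log N$ exists in $(0,\infty)$, and
\[
\frac{\max_{v\in D_N}\phi(v)}{\log N}\longrightarrow 2\sqrt g\qquad\text{in }L^2 .
\]
\end{theorem}

We prove the upper bound in Section \ref{sec:ub} and the lower bound in Section \ref{sec:lb}. The same estimates give the size of the level sets (Section \ref{sec:hp}) and the tail at one site (Section \ref{sec:ub}).

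\begin{theorem}\label{thm:hp}
Let $\gamma\in(0,1)$ and $\mathcal H_N(\gamma)=\{v\in D_N:\phi(v)\ge2\gamma\sqrt g\log N\}$. Then $\log|\mathcal H_N(\gamma)|/\log N\to2(1-\gamma^2)$ in probability.
\end{theorem}

\begin{theorem}\label{thm:tail}
Fix $K<\infty$ and write $d_v=\dist(v,\partial D_N)$. As $d_v\to\infty$, uniformly in $N$, $v\in D_N$ and $0<u<K\log d_v$,
\[
\PP(\phi(v)\ge u)\le\exp\Big(-\frac{u^2}{2g\log d_v}+o(\log d_v)\Big).
\]
\end{theorem}

\subsection{Historical survey}

\subsubsection{Ginzburg--Landau fields}
Funaki and Spohn \cite{FS} classified the ergodic gradient Gibbs measures by running two Langevin dynamics with the same noise and estimating the energy of their difference. Naddaf and Spencer \cite{NS} and Giacomin, Olla and Spohn \cite{GOS} proved that these measures rescale to a Gaussian free field; see \cite{BCS} for a recent extension to nonconvex potentials. Miller \cite{Mil} treated bounded domains, for Lipschitz $V''$. His main tool couples fields with different boundary values so that their difference is, with high probability, exactly harmonic in the bulk. Conlon and Spencer \cite{CS} obtained Gaussian asymptotics for exponential moments in infinite volume, when $c_+/c_-<2$ and $V'''$ is bounded. The Langevin dynamics is treated as a problem in parabolic homogenization in \cite{CDS,AD}, and we take the same point of view.

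\subsubsection{Extrema of log-correlated fields}
For the Gaussian free field, Theorems \ref{thm:main} and \ref{thm:hp} were proved in \cite{BDG} and \cite{Dav}, and the centered maximum converges in law \cite{BDZ}. For general $V$, Deuschel and Giacomin \cite{DG} showed that the maximum has order $\log N$. Belius and Wu \cite{BW} found the constant. They decouple the increments of harmonic averages by an induction on scales based on Miller's coupling, and evaluate each increment by the central limit theorem. Subsequential tightness was proved in \cite{WZ}. Schweiger, Wu and Zeitouni \cite{SWZ} proved tightness around an explicit centering for Lipschitz $V''$, combining Miller's coupling with quantitative homogenization.

\subsection{Proof strategy}

The derivative of $t\mapsto\log\E e^{t\langle\rho,\phi\rangle}$ is a mean under a tilted measure, so it is enough to compute such means. We drive the tilted and untilted Langevin dynamics by the same noise. Their difference $u$ solves a linear parabolic equation with source $\rho$, whose coefficients are close to a fixed stationary field. The mean of $u(v)$ is found by testing against the Green's function $G(v,\cdot)$.

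The key observation is that, in the plane, the first differences of $G(v,\cdot)$ have squared $\ell^2$ norm of order $\log N$, while its second differences have bounded norm. Hence an average of the translates of $\nabla u$, weighted by $\nabla G(v,\cdot)$, almost solves the stationary cell problem of homogenization. A weak limit solves it exactly. This one average covers all scales at once, so there are no increments to decouple. The maximum is then found by a second moment computation.

The new part is this argument, Theorem \ref{thm:response}. Its ingredients have precedents. The coupling and the energy estimates follow \cite{FS}, and averaging over translates of the domain, as in Lemma \ref{lem:local}, appears in \cite{CK}. Lemma \ref{lem:cell} is the classical uniqueness argument for the cell problem \cite{PV}. The weighted average is a variant of stochastic two-scale convergence \cite{BMW} and stochastic unfolding \cite{NV}. The truncated second moment method is standard \cite{Bra,BDG,Kis,Ber,BW}, and its combination with concentration goes back at least to \cite{Fri}.

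Apart from textbook probability and functional analysis, we quote two facts: the Green's function asymptotics \eqref{eq:green}, and concentration for uniformly log-concave measures (Lemma \ref{lem:conc}).

\subsection{Open question}

Compactness gives no rate of convergence, so our method does not reach the tightness theorem of \cite{SWZ}. We do not know whether that theorem holds under \eqref{eq:V} alone.

\section{Tools}

Constants $C,c>0$ depend only on $V$ unless indicated. We write $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ for the inner product and norm of $\ell^2$, for both functions and vector fields on $\Z^2$. The adjoint of $\nabla_i$ is $\nabla_i^*f(x)=f(x-e_i)-f(x)$, and $\nabla^*F=\sum_i\nabla_i^*F_i$. We also view a vector field as a function on edges, with value $F_i(x)$ on $(x,x+e_i)$ and the opposite value on the reversed edge. Products such as $bF=(b_1F_1,b_2F_2)$ are taken componentwise.

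Let $Q_r(v)=(v+(-r,r)^2)\cap\Z^2$ and $Q_r=Q_r(0)$, so that $Q_N=D_N\setminus\partial D_N$. For finite $D\subset\Z^2$, let $\R^D$ be the space of functions vanishing outside $D$. For $\rho\in\R^D$, let $\mu_{D,\rho}$ be the probability measure on $\R^D$ with density proportional to
\[
\exp\Big(-\sum_{x,i}V(\nabla_i\phi(x))+\langle\rho,\phi\rangle\Big).
\]
We write $\PP_\rho$ and $\E_\rho$ when $D=Q_N$. Since $V$ is even, $\phi$ is centered under $\mu_{D,0}$.

\subsection{Green's function}

Let $G$ be the inverse of $\nabla^*\nabla$ on $\R^{Q_N}$, and put $\|\rho\|_*^2=\langle\rho,G\rho\rangle$. By Cauchy--Schwarz,
\begin{equation}\label{eq:dual}
|\langle\rho,f\rangle|\le\|\rho\|_*\|\nabla f\|\qquad\text{for }\rho,f\in\R^{Q_N}.
\end{equation}
The kernel of $G$ is one quarter of the Green's function of simple random walk. The asymptotics of the potential kernel \cite[Sections 4.4 and 4.6]{LL} give the standard estimates
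\begin{equation}\label{eq:green}
\begin{aligned}
2\pi G(v,v)&=\log d_v+O(1), && v\in Q_N,\\
2\pi G(x,y)&=\log\frac{N}{1+|x-y|}+O(1), && x,y\in Q_{3N/4}.
\end{aligned}
\end{equation}
In particular $\|\rho\|_*\le C\|\rho\|_{\ell^1}\sqrt{\log N}$. It is convenient to have an explicit substitute for $G\delta_v$.

\begin{lemma}\label{lem:h}
Let $v\in Q_N$ with $d_v\ge100$. Put $R=d_v/10$ and $h(x)=\frac1{2\pi}\log^+\frac{R}{1+|x-v|}$. Then
\[
|\nabla h(x)|\le\frac{C\,\mathbf 1_{\{|x-v|<R\}}}{1+|x-v|},\qquad
\|\nabla h\|^2\le C\log d_v,\qquad
\|\nabla_i\nabla_jh\|\le C,\qquad
\|\nabla(h-G\delta_v)\|\le C .
\]
\end{lemma}

\begin{proof}
The first two bounds are immediate. Let $r=1+|x-v|$. Where $r<R-3$, Taylor's formula gives $|\nabla h(x)|^2=(2\pi r)^{-2}+O(r^{-3})$ and $\nabla_i\nabla_jh(x)=O(r^{-2})$. These differences are nonzero at only $O(R)$ other sites, where they are $O(1/R)$. Summing gives the third bound, and also $2\pi\|\nabla h\|^2=\log R+O(1)$. By \eqref{eq:green},
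\[
\|\nabla(h-G\delta_v)\|^2=\|\nabla h\|^2-2h(v)+G(v,v)=O(1).\qedhere
\]
\end{proof}

\subsection{Concentration}

The Hamiltonian of $\mu_{D,\rho}$ has Hessian at least $c_-$ with respect to the Euclidean norm $\|\nabla\phi\|$ on $\R^D$. So the Bakry--\'Emery criterion and Herbst's argument \cite[Chapter 5]{BGL} apply, and give the following.

\begin{lemma}\label{lem:conc}
Suppose $\Phi:\R^D\to\R$ satisfies $|\Phi(\phi)-\Phi(\phi')|\le\sigma\|\nabla(\phi-\phi')\|$, and let $\bar\Phi$ be its mean under $\mu_{D,\rho}$. Then $\int e^{t(\Phi-\bar\Phi)}d\mu_{D,\rho}\le e^{t^2\sigma^2/(2c_-)}$ for all $t\in\R$. In particular $\Phi$ has variance at most $\sigma^2/c_-$, and
\[
\mu_{D,\rho}(|\Phi-\bar\Phi|\ge t)\le2e^{-c_-t^2/(2\sigma^2)}\qquad\text{for }t>0.
\]
\end{lemma}

For $\Phi=\phi(x)-\phi(y)$ we may take $\sigma^2=|x-y|_1$, by summing along a path. When $D=Q_N$, \eqref{eq:dual} allows $\sigma=\|f\|_*$ for $\Phi=\langle f,\phi\rangle$. Finally, let $M_m$ be the $m$-th largest value of $\phi$ on $D_N$. It is $1$-Lipschitz for the supremum norm, so for $\Phi=M_m$ we may take $\sigma^2=\max_vG(v,v)\le C\log N$.

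\subsection{Langevin coupling}

Let $\Omega$ be the canonical probability space of independent two-sided Brownian motions $(B_t(x))_{t\in\R}$, $x\in\Z^2$, with expectation $\bE$. Space and time shifts act on $L^2(\Omega)$ by the commuting unitary operators
\[
T_x\xi(B)=\xi\big(B(x+\cdot)\big),\qquad U_t\xi(B)=\xi(B_{t+\cdot}-B_t).
\]
By independence, only the constants are fixed by every $T_x$. Let $\partial_t$ be the generator of the strongly continuous group $(U_t)$. It is closed and commutes with $T_x$. For $\xi$ in its domain,
\begin{equation}\label{eq:skew}
\bE[\partial_t\xi]=0,\qquad\bE[\xi\,\partial_t\xi]=0 .
\end{equation}

\begin{lemma}\label{lem:coupling}
There are random fields $\phi^{D,\rho}$ on $\Omega$, with laws $\mu_{D,\rho}$, that have the following two properties. First, applying a translation, rotation or reflection of $\Z^2$ to $D$, $\rho$ and $B$ applies the same map to $\phi^{D,\rho}$. Second, every difference $w=\phi^{D,\rho}-\phi^{D',\rho'}$ satisfies
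\begin{equation}\label{eq:diff}
\partial_tw+\nabla^*(b\nabla w)=\rho-\rho'\quad\text{on }D\cap D',
\end{equation}
where $b_i=\int_0^1V''(\nabla_i\phi^{D',\rho'}+s\nabla_iw)\,ds\in[c_-,c_+]$.
\end{lemma}

\begin{proof}
Consider the following equation in $\R^D$:
\[
d\phi_t(x)=\big(\rho-\nabla^*V'(\nabla\phi_t)\big)(x)\,dt+\sqrt2\,dB_t(x),\qquad x\in D.
\]
The drift is Lipschitz and is minus the gradient of the uniformly convex Hamiltonian. Hence $\mu_{D,\rho}$ is invariant, and two solutions driven by the same noise approach each other at a deterministic exponential rate. The solution started from $0$ at time $-S$ is therefore bounded in $L^2$, and converges in $L^2$ as $S\to\infty$. The limit is a solution $(\phi_t)_{t\in\R}$ with marginals $\mu_{D,\rho}$. Set $\phi^{D,\rho}=\phi_0$.

The construction commutes with the symmetries of the lattice, because $V$ is even. It also commutes with time shifts, so $\phi_t=U_t\phi_0$. When two such equations are subtracted, the noise cancels on $D\cap D'$, leaving
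\[
U_tw(x)-w(x)=\int_0^tU_s\big(\rho-\rho'-\nabla^*(b\nabla w)\big)(x)\,ds .
\]
Thus $w(x)$ lies in the domain of $\partial_t$ for $x\in D\cap D'$, and \eqref{eq:diff} holds.
\end{proof}

\section{Stationary fields}

In this section we construct the constant $g$. We identify $\xi\in L^2(\Omega)$ with the stationary field $\xi(x)=T_x\xi$. Then $\nabla_i=T_{e_i}-I$ and its adjoint $\nabla_i^*=T_{-e_i}-I$ are commuting bounded operators on $L^2(\Omega)$.

The first lemma says that, away from the boundary, all the gradients $\nabla\phi^{D,0}$ are close to one stationary field.

\begin{lemma}\label{lem:local}
There is a unique $\eta\in L^2(\Omega)^2$ such that, for some $C$ and all integers $r\ge1$, all $v$ and all finite $D\supset Q_{4r}(v)$,
\begin{equation}\label{eq:local}
\sum_{e\text{ meeting }Q_r(v)}\bE\big(\nabla\phi^{D,0}(e)-\eta(e)\big)^2\le Cr .
\end{equation}
\end{lemma}

\begin{proof}
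We first compare two domains $D,D'\supset Q_{4r}(v)$. Let $w=\phi^{D,0}-\phi^{D',0}$. Choose $\theta:\Z^2\to[0,1]$ equal to $1$ on $Q_{2r}(v)$ and to $0$ outside $Q_{4r}(v)$, with $|\nabla\theta|\le C/r$. Put $\tilde w=w-\sum\theta^2w/\sum\theta^2$. Since $\sum\theta^2\tilde w=0$, \eqref{eq:skew} gives
\[
\bE\langle\theta^2\tilde w,\partial_tw\rangle=\bE\langle\theta^2\tilde w,\partial_t\tilde w\rangle=0 .
\]
Hence $\bE\langle\nabla(\theta^2\tilde w),b\nabla\tilde w\rangle=0$ by \eqref{eq:diff}. On an edge $(x,y)$ we have the identity
\[
\nabla(\theta^2\tilde w)\,\nabla\tilde w=\big(\nabla(\theta\tilde w)\big)^2-\tilde w(x)\tilde w(y)(\nabla\theta)^2 .
\]
As $\|\nabla\theta\|\le C$, it follows that
\begin{equation}\label{eq:cacc}
\sum_{e\text{ meeting }Q_r(v)}\bE(\nabla w(e))^2\le\bE\|\nabla(\theta\tilde w)\|^2\le C\max_{x,y\in Q_{5r}(v)}\bE(w(x)-w(y))^2\le Cr .
\end{equation}
The last step applies Lemma \ref{lem:conc} to each of the two centered fields.

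Now let $\eta^M=|Q_M|^{-1}\sum_{y\in Q_M}\nabla\phi^{Q_{2M}(y),0}(0)$. Each summand is bounded in $L^2(\Omega)^2$ by Lemma \ref{lem:conc}, so $\eta^M$ has a weak subsequential limit $\eta$ as $M\to\infty$. For fixed $x$, translation covariance gives
\[
\eta^M(x)=\frac1{|Q_M|}\sum_{y\in Q_M(x)}\nabla\phi^{Q_{2M}(y),0}(x)=\frac1{|Q_M|}\sum_{y\in Q_M}\nabla\phi^{Q_{2M}(y),0}(x)+o(1)\quad\text{in }L^2 .
\]
For large $M$, all the boxes in the last sum contain $Q_{4r}(v)$. By \eqref{eq:cacc} and convexity, $\eta^M$ satisfies \eqref{eq:local} up to $o(1)$. Weak lower semicontinuity of the norm gives \eqref{eq:local} for $\eta$.

If $\eta'$ is another such field, stationarity gives $r^2\,\bE|\eta-\eta'|^2\le Cr$ for all $r$. Hence $\eta'=\eta$.
\end{proof}

Define the stationary coefficients $a_i=V''(\eta_i)\in[c_-,c_+]$. The \emph{cell problem} for $Z\in L^2(\Omega)^2$, with components in the domain of $\partial_t$, is
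\begin{equation}\label{eq:cell}
\nabla_1Z_2=\nabla_2Z_1,\qquad\partial_tZ+\nabla\nabla^*(aZ)=0 .
\end{equation}

\begin{lemma}\label{lem:cell}
There is a number $\bar a\ge c_-$ such that every solution of \eqref{eq:cell} satisfies $\bE[aZ]=\bar a\,\bE Z$.
\end{lemma}

\begin{proof}
Let $L=\nabla^*\nabla$, acting on $L^2(\Omega)$, and let $R_\lambda=(\lambda+L)^{-1}$ for $\lambda>0$. The operator $R_\lambda^{1/2}$ is self-adjoint and commutes with all shifts, so $\bE[R_\lambda Z\cdot\partial_tZ]=0$ by \eqref{eq:skew}. The first equation in \eqref{eq:cell} gives $\nabla\nabla^*Z=LZ$. Testing the second against $R_\lambda Z$ therefore yields
\[
\bE[LR_\lambda Z\cdot aZ]=0 .
\]
The kernel of $L$ consists of the constants. By the spectral theorem, $LR_\lambda Z\to Z-\bE Z$ in $L^2$ as $\lambda\to0$. Thus
\begin{equation}\label{eq:divcurl}
\bE Z\cdot\bE[aZ]=\bE[Z\cdot aZ]\ge c_-\bE|Z|^2 .
\end{equation}
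In particular a solution with mean zero vanishes. So $\bE Z\mapsto\bE[aZ]$ is a well-defined linear map on the subspace $W\subset\R^2$ formed by the means of solutions.

Let a symmetry $S$ of the square act on the noise and on the edges simultaneously. This action fixes $\eta$, by Lemma \ref{lem:coupling} and the uniqueness in Lemma \ref{lem:local}. Since $V''$ is even, it also fixes $a$, viewed as a function on unoriented edges. It therefore maps solutions to solutions, and replaces $(\bE Z,\bE[aZ])$ by $(S\,\bE Z,S\,\bE[aZ])$. Consequently $W$ is $\{0\}$ or $\R^2$. In the first case any $\bar a$ will do. In the second, our linear map commutes with every $S$, so it is a scalar $\bar a$, and \eqref{eq:divcurl} gives $\bar a\ge c_-$.
\end{proof}

From now on we set $g=1/(2\pi\bar a)$.

\section{Pointwise distribution}

We now show that the exponential moments of $\phi$ agree, to leading order, with those of a centered Gaussian field with covariance $\bar a^{-1}G$.

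\begin{theorem}\label{thm:gauss}
Fix $K<\infty$.
\begin{enumerate}
\item[(i)] As $d_v\to\infty$, uniformly in $N$, $v\in Q_N$ and $|t|\le K$,
\[
\Var\phi(v)=(g+o(1))\log d_v,\qquad\log\E e^{t\phi(v)}=\big(\tfrac12gt^2+o(1)\big)\log d_v .
\]
\item[(ii)] As $N\to\infty$, uniformly in $x\in Q_{3N/4}$ and in $\rho$ supported in $Q_{3N/4}$ with $\|\rho\|_{\ell^1}\le K$,
\[
\E_\rho\phi(x)=2\pi g\,G\rho(x)+o(\log N),\qquad\log\E e^{\langle\rho,\phi\rangle}=\pi g\|\rho\|_*^2+o(\log N).
\]
\end{enumerate}
\end{theorem}

Both parts come from the following estimate for the response of the field to a tilt.

\begin{theorem}\label{thm:response}
Fix $K<\infty$. As $d_v\to\infty$, uniformly in $N$, $v\in Q_N$ and $\rho\in\R^{Q_N}$ with $\|\rho\|_*^2\le K\log d_v$,
\[
\E_\rho\phi(v)=\bar a^{-1}G\rho(v)+o\big(\|\rho\|_*\sqrt{\log d_v}\big).
\]
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm:gauss}]
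Theorem \ref{thm:response} and \eqref{eq:green} give $\E_{t\delta_v}\phi(v)=t(g+o(1))\log d_v$, uniformly in $|t|\le K$. Dividing by $t$ and letting $t\to0$ gives the variance. The formula for the mean in (ii) follows likewise, because there $d_x\ge N/4$ and $\|\rho\|_*^2\le CK^2\log N$. The two exponential moments then follow from
\[
\log\E e^{\langle\rho,\phi\rangle}=\int_0^1\langle\rho,\E_{s\rho}\phi\rangle\,ds.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{thm:response}}

Take any sequence of admissible $(N,v,\rho)$ with $\rho\ne0$ and $d:=d_v\to\infty$. It suffices to prove the estimate along a subsequence. Put $\kappa=\|\rho\|_*\sqrt{\log d}$, and let $h$ and $R$ be as in Lemma \ref{lem:h}. For a random field $f$, write $\tn f^2=\sum_x\bE|f(x)|^2$.

Let $\phi=\phi^{Q_N,0}$ and $u=\phi^{Q_N,\rho}-\phi$. Then $\bE u(v)=\E_\rho\phi(v)$, and by Lemma \ref{lem:coupling},
\begin{equation}\label{eq:u}
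\partial_tu+\nabla^*(b\nabla u)=\rho\quad\text{on }Q_N .
\end{equation}
Testing against $u$ and using \eqref{eq:skew} and \eqref{eq:dual} gives $c_-\tn{\nabla u}^2\le\|\rho\|_*\tn{\nabla u}$. Hence
\begin{equation}\label{eq:energy}
\tn{\nabla u}+\tn{b\nabla u}\le C\|\rho\|_* .
\end{equation}

\smallskip\noindent\emph{Step 1: the coefficients are nearly stationary.} We claim that
\begin{equation}\label{eq:ba}
\sum_x|\nabla h(x)|^2\,\bE|b(x)-a(x)|^2=o(\log d).
\end{equation}
Let $\zeta=|\nabla\phi-\eta|+|\nabla u|$. Then $b_i(x)$ is an average of values of $V''$ at points within $\zeta(x)$ of $\eta_i(x)$. The function $V''$ is bounded and is uniformly continuous on compact sets, and the law of $\eta(x)$ does not depend on $x$. So for each $\eps>0$ there is $C_\eps$ with
\[
\bE|b(x)-a(x)|^2\le\eps+C_\eps\,\bE\zeta(x)^2\qquad\text{for all }x.
\]
By \eqref{eq:local} and \eqref{eq:energy}, for integers $r$ with $\log d\le r\le2R$,
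\[
\sum_{x\in Q_r(v)}\bE\zeta(x)^2\le Cr+CK\log d\le C_Kr .
\]
On the shell $Q_r(v)\setminus Q_{r/2}(v)$ we have $|\nabla h|^2\le Cr^{-2}$. Summing over dyadic $r$, we find that the sites with $|x-v|_\infty\ge\log d$ contribute at most $C\eps\log d+C_{\eps,K}$ to \eqref{eq:ba}. The other sites contribute $O(\log\log d)$, since $a$ and $b$ are bounded. This proves the claim.

\smallskip\noindent\emph{Step 2: averaging.} Fix $k\in\{1,2\}$ and let $q=\kappa^{-1}\nabla_kh$. By Lemma \ref{lem:h},
\[
\|q\|\le C/\|\rho\|_*,\qquad\|\nabla q\|\le C/\kappa .
\]
For a random field $f$, define an element of $L^2(\Omega)$ by the finite sum
\[
\cA f=\sum_xq(x)\,T_{-x}f(x).
\]
This operation commutes with $\partial_t$ and with multiplication by the stationary fields $a_j$. Also $\bE\cA f=\langle q,\bE f\rangle$. Summation by parts gives
\[
\cA\nabla_jf-\nabla_j\cA f=\sum_x\nabla_j^*q(x)\,T_{e_j-x}f(x),\qquad
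\cA\nabla_j^*f-\nabla_j^*\cA f=\sum_x\nabla_jq(x)\,T_{-e_j-x}f(x).
\]
Suppose that $\tn f\le C\|\rho\|_*$. Then Cauchy--Schwarz shows that $\cA f$ is bounded in $L^2(\Omega)$, and that both commutators have norm $O((\log d)^{-1/2})$. By \eqref{eq:energy}, this applies to the components of $\nabla u$ and $b\nabla u$, and to $\nabla^*(b\nabla u)$.

Define $Z_j=\cA\nabla_ju$ and $J_j=\cA(b_j\nabla_ju)$. These are bounded in $L^2(\Omega)$. Commuting $\cA$ with the differences and using \eqref{eq:u}, we obtain, in $L^2(\Omega)$,
\[
\nabla_1Z_2-\nabla_2Z_1=o(1),\qquad\partial_tZ_j+\nabla_j\nabla^*J=\cA\nabla_j\rho+o(1).
\]
Here \eqref{eq:u} is needed only within distance $R+1$ of $v$, so only inside $Q_N$. The source term is negligible, because \eqref{eq:dual} gives
\[
|\cA\nabla_j\rho|=|\langle\rho,\nabla_j^*q\rangle|\le C\|\rho\|_*\|\nabla q\|=o(1).
\]
Finally, $J_j-a_jZ_j=\cA((b_j-a_j)\nabla_ju)$. By Cauchy--Schwarz, \eqref{eq:ba} and \eqref{eq:energy},
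\[
\bE|J_j-a_jZ_j|\le\Big(\sum_xq(x)^2\,\bE|b(x)-a(x)|^2\Big)^{1/2}\tn{\nabla u}=o(1).
\]

\smallskip\noindent\emph{Step 3: passing to the limit.} Along a subsequence, $Z$ converges weakly in $L^2(\Omega)^2$ to some $Z^\infty$. The sequence $J-aZ$ is bounded in $L^2$ and tends to zero in $L^1$, so $J$ converges weakly to $aZ^\infty$. Hence $\partial_tZ$ converges weakly to $-\nabla\nabla^*(aZ^\infty)$. The graph of $\partial_t$ is a closed subspace, so it is weakly closed. Therefore $Z^\infty$ solves the cell problem \eqref{eq:cell}.

Lemma \ref{lem:cell} now gives $\bE J_k-\bar a\,\bE Z_k\to0$. We do this for $k=1$, then for $k=2$ along a further subsequence, and add the results:
\[
\big\langle\nabla h,\ \bE[b\nabla u]-\bar a\nabla\bE u\big\rangle=o(\kappa).
\]
By Lemma \ref{lem:h} and \eqref{eq:energy}, replacing $h$ by $G\delta_v$ changes the left side by $O(\|\rho\|_*)=o(\kappa)$. Taking expectations in \eqref{eq:u} shows that $\nabla^*\bE[b\nabla u]=\rho$ on $Q_N$. So after this replacement the left side equals $G\rho(v)-\bar a\,\bE u(v)$. This proves the theorem. \qed

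\subsection{Proof of the upper bound}\label{sec:ub}

Theorem \ref{thm:tail} follows from Theorem \ref{thm:gauss}(i) and the exponential Chebyshev inequality with $t=u/(g\log d_v)$.

For fixed $\beta>0$, we have
\begin{equation}\label{eq:allv}
\max_{v\in D_N}\E e^{\beta\phi(v)}\le N^{g\beta^2/2+o(1)} .
\end{equation}
Indeed, Theorem \ref{thm:gauss}(i) covers the sites with $d_v$ large, and Lemma \ref{lem:conc} bounds the expectation by a constant when $d_v$ is bounded. Recall that $M_1=\max_{v\in D_N}\phi(v)$. With $\beta=2/\sqrt g$, Jensen's inequality gives
\begin{equation}\label{eq:ub}
\E M_1\le\frac1\beta\log\sum_{v\in D_N}\E e^{\beta\phi(v)}\le(2\sqrt g+o(1))\log N .
\end{equation}

\section{Proof of the lower bound}\label{sec:lb}

We treat the maximum and the high points together. Fix $\gamma\in(0,1]$ and $s\in(0,1)$, and put
\[
n=\log N,\qquad\beta=2\gamma/\sqrt g,\qquad m=\big\lceil N^{2-2\gamma^2-2\beta s}\big\rceil .
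\]
Thus $\beta g=2\gamma\sqrt g$ and $\beta^2g/2=2\gamma^2$. For Theorem \ref{thm:main} only $\gamma=1$ is needed, and then $m=1$.

\begin{proposition}\label{prop:lb}
For all large $N$, $\E M_m\ge(2\gamma\sqrt g-C\sqrt s)\log N$, where $C$ depends only on $V$.
\end{proposition}

We first show that $M_m$ reaches this height with probability at least a small negative power of $N$. Concentration then gives the bound on its mean.

\subsection{Second moment argument}

Let $v\in Q_{N/8}$, and let $r$ range over the powers of two in $[1,N/2]$. Let $\nu_{v,r}$ be the uniform probability measure on $Q_r(v)$, so that $\nu_{v,1}=\delta_v$. Averaging \eqref{eq:green} gives
\begin{equation}\label{eq:avg}
2\pi\,G\nu_{v,r}(x)=\log(N/r)+O(1)\qquad\text{for }x\in Q_r(v).
\end{equation}
Define
\[
E_v=\Big\{\big|\langle\nu_{v,r},\phi\rangle-\beta g\log(N/r)\big|\le sn\ \text{ for all }r\Big\},\qquad
\cN=\sum_{v\in Q_{N/8}}\mathbf 1_{E_v}.
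\]
On $E_v$ we have $|\phi(v)-\beta gn|\le sn$.

\begin{lemma}\label{lem:moments}
As $N\to\infty$, $\E\cN\ge N^{2-2\gamma^2-\beta s+o(1)}$ and $\E\cN^2\le N^{4-4\gamma^2+3\beta s+o(1)}$.
\end{lemma}

\begin{proof}
By Theorem \ref{thm:gauss}(ii) and \eqref{eq:avg}, under $\PP_{\beta\delta_v}$ the variable $\langle\nu_{v,r},\phi\rangle$ has mean $\beta g\log(N/r)+o(n)$. Apply Lemma \ref{lem:conc} with $\sigma^2\le Cn$, and take a union bound over the $O(n)$ values of $r$. This shows that $\PP_{\beta\delta_v}(E_v)\to1$, uniformly in $v$. Therefore
\[
\PP(E_v)=\E e^{\beta\phi(v)}\cdot\E_{\beta\delta_v}\big[e^{-\beta\phi(v)}\mathbf 1_{E_v}\big]\ge N^{2\gamma^2-4\gamma^2-\beta s+o(1)} .
\]
Summing over $v$ gives the first bound.

For $v,w\in Q_{N/8}$, let $r$ be the least power of two with $w\in Q_r(v)$. Put $\ell=\log(N/r)$ and $\rho=\delta_v+\delta_w-\nu_{v,r}$. Expanding the square and using \eqref{eq:green} and \eqref{eq:avg},
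\[
2\pi\|\rho\|_*^2=n+n+\ell+2\ell-2\ell-2\ell+O(1)=2n-\ell+O(1).
\]
On $E_v\cap E_w$ we have $\langle\rho,\phi\rangle\ge\beta g(2n-\ell)-3sn$. By Theorem \ref{thm:gauss}(ii),
\[
\PP(E_v\cap E_w)\le e^{-\beta^2g(2n-\ell)+3\beta sn}\,\E e^{\beta\langle\rho,\phi\rangle}=N^{-4\gamma^2+3\beta s+o(1)}(N/r)^{2\gamma^2}.
\]
Each of the $O(n)$ values of $r$ corresponds to at most $CN^2r^2$ pairs $(v,w)$. Since $\gamma\le1$, we have $r^2(N/r)^{2\gamma^2}\le N^2$. The second bound follows.
\end{proof}

For large $N$, the inequality $\cN\ge\frac12\E\cN$ implies $\cN\ge m$. So the Paley--Zygmund inequality gives, for large $N$,
\begin{equation}\label{eq:pz}
\PP\big(M_m\ge(2\gamma\sqrt g-s)n\big)\ge\frac{(\E\cN)^2}{4\,\E\cN^2}\ge N^{-6\beta s}.
\end{equation}

\subsection{Bootstrapping}

\begin{proof}[Proof of Proposition \ref{prop:lb}]
Let $t=(2\gamma\sqrt g-s)n-\E M_m$. If $t>0$, then \eqref{eq:pz} and Lemma \ref{lem:conc} give $e^{-6\beta sn}\le2e^{-ct^2/n}$. Hence $t\le C\sqrt s\,n$ for large $N$.
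\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The limit of the variance is part of Theorem \ref{thm:gauss}(i). Take $\gamma=1$ in Proposition \ref{prop:lb} and let $s\to0$. Together with \eqref{eq:ub}, this shows that $\E M_1/\log N\to2\sqrt g$. By Lemma \ref{lem:conc}, $\Var M_1\le C\log N$. Hence $M_1/\log N\to2\sqrt g$ in $L^2$.
\end{proof}

\subsection{High points}\label{sec:hp}

We finish with the proof of Theorem \ref{thm:hp}. By \eqref{eq:allv} with $\beta=2\gamma/\sqrt g$, we have $\E|\mathcal H_N(\gamma)|\le N^{2-2\gamma^2+o(1)}$. Markov's inequality gives the upper bound.

For the lower bound, apply Proposition \ref{prop:lb} with some $\gamma'\in(\gamma,1)$ in place of $\gamma$, and with $s$ so small that $2\gamma'\sqrt g-C\sqrt s>2\gamma\sqrt g$. Since $\Var M_m\le C\log N$, with probability tending to one we have $M_m\ge2\gamma\sqrt g\log N$. On this event,
\[
|\mathcal H_N(\gamma)|\ge m\ge N^{2-2\gamma'^2-4s/\sqrt g}.
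\]
Let $s\to0$ and then $\gamma'\to\gamma$. \qed

\begin{thebibliography}{99}

\bibitem{AD} S.~Armstrong and P.~Dario. Quantitative hydrodynamic limits of the Langevin dynamics for gradient interface models. arXiv:2203.14926.

\bibitem{BGL} D.~Bakry, I.~Gentil and M.~Ledoux. \emph{Analysis and Geometry of Markov Diffusion Operators}. Springer, 2014.

\bibitem{BW} D.~Belius and W.~Wu. Maximum of the Ginzburg--Landau fields. \emph{Ann. Probab.} 48 (2020), 2647--2679.

\bibitem{Ber} N.~Berestycki. An elementary approach to Gaussian multiplicative chaos. \emph{Electron. Commun. Probab.} 22 (2017), no.~27.

\bibitem{BDG} E.~Bolthausen, J.-D.~Deuschel and G.~Giacomin. Entropic repulsion and the maximum of the two-dimensional harmonic crystal. \emph{Ann. Probab.} 29 (2001), 1670--1692.

\bibitem{BMW} A.~Bourgeat, A.~Mikeli\'c and S.~Wright. Stochastic two-scale convergence in the mean and applications. \emph{J. Reine Angew. Math.} 456 (1994), 19--51.

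\bibitem{Bra} M.~Bramson. Maximal displacement of branching Brownian motion. \emph{Comm. Pure Appl. Math.} 31 (1978), 531--581.

\bibitem{BDZ} M.~Bramson, J.~Ding and O.~Zeitouni. Convergence in law of the maximum of the two-dimensional discrete Gaussian free field. \emph{Comm. Pure Appl. Math.} 69 (2016), 62--123.

\bibitem{BCS} S.~Buchholz, C.~Cotar and F.~Schweiger. Gradient Gibbs measures with non-convex potentials and the universality class of the Gaussian Free Field. arXiv:2608.14526.

\bibitem{CDS} P.~Cardaliaguet, N.~Dirr and P.~E.~Souganidis. Scaling limits and stochastic homogenization for some nonlinear parabolic equations. \emph{J. Differential Equations} 307 (2022), 389--443.

\bibitem{CS} J.~G.~Conlon and T.~Spencer. A strong central limit theorem for a class of random surfaces. \emph{Comm. Math. Phys.} 325 (2014), 1--15.

\bibitem{CK} C.~Cotar and C.~K\"ulske. Existence of random gradient states. \emph{Ann. Appl. Probab.} 22 (2012), 1650--1692.

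\bibitem{Dav} O.~Daviaud. Extremes of the discrete two-dimensional Gaussian free field. \emph{Ann. Probab.} 34 (2006), 962--986.

\bibitem{DG} J.-D.~Deuschel and G.~Giacomin. Entropic repulsion for massless fields. \emph{Stochastic Process. Appl.} 89 (2000), 333--354.

\bibitem{Fri} A.~M.~Frieze. On the independence number of random graphs. \emph{Discrete Math.} 81 (1990), 171--175.

\bibitem{FS} T.~Funaki and H.~Spohn. Motion by mean curvature from the Ginzburg--Landau $\nabla\phi$ interface model. \emph{Comm. Math. Phys.} 185 (1997), 1--36.

\bibitem{GOS} G.~Giacomin, S.~Olla and H.~Spohn. Equilibrium fluctuations for $\nabla\phi$ interface model. \emph{Ann. Probab.} 29 (2001), 1138--1172.

\bibitem{Kis} N.~Kistler. Derrida's random energy models. In \emph{Correlated Random Systems: Five Different Methods}, Springer, 2015, 71--120.

\bibitem{LL} G.~F.~Lawler and V.~Limic. \emph{Random Walk: A Modern Introduction}. Cambridge University Press, 2010.

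\bibitem{Mil} J.~Miller. Fluctuations for the Ginzburg--Landau $\nabla\phi$ interface model on a bounded domain. \emph{Comm. Math. Phys.} 308 (2011), 591--639.

\bibitem{NS} A.~Naddaf and T.~Spencer. On homogenization and scaling limit of some gradient perturbations of a massless free field. \emph{Comm. Math. Phys.} 183 (1997), 55--84.

\bibitem{NV} S.~Neukamm and M.~Varga. Stochastic unfolding and homogenization of spring network models. arXiv:1707.09500.

\bibitem{PV} G.~C.~Papanicolaou and S.~R.~S.~Varadhan. Boundary value problems with rapidly oscillating random coefficients. In \emph{Random Fields (Esztergom, 1979)}, North-Holland, 1981, 835--873.

\bibitem{SWZ} F.~Schweiger, W.~Wu and O.~Zeitouni. Tightness of the maximum of Ginzburg--Landau fields. arXiv:2403.11500.

\bibitem{WZ} W.~Wu and O.~Zeitouni. Subsequential tightness of the maximum of two dimensional Ginzburg--Landau fields. arXiv:1802.09601.

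\end{thebibliography}

\end{document}
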